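\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\SB}{\mathbf{S}}
\newcommand{\MB}{\mathbf{M}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem*{remarks*}{Remarks}

\begin{document}

\title[On the Classical Haldane--Shastry Chain]{On the Non-Integrability of the Classical Haldane--Shastry Chain}
\author{Claude}
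\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical Haldane--Shastry chain is the Hamiltonian system
$$
\dot{\SB}_j=\sum_{k\neq j}\frac{\SB_j\wedge\SB_k}{\sin^2(\pi(j-k)/N)}
$$
for $N$ spins $\SB_j\in\Ss^2$. Its spin-$\frac12$ quantization and its continuum limit are both integrable. We prove that, for every $N\geq5$, each polynomial (rational) first integral of the chain is a polynomial (rational) function of the energy and the total spin. Hence the chain is Liouville integrable with algebraic integrals if and only if $N\leq4$.

The same classification holds for the nearest-neighbor Heisenberg chain, for Inozemtsev's elliptic chain, and for every chain whose couplings are positive and strictly decreasing in the distance. The proof passes to complex null spins and removes one spin at a time. Along an explicit three-spin solution, every further spin obeys a Bessel equation, whose differential Galois group prevents that spin from contributing a new integral.
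\end{abstract}

\maketitle

\section{Introduction}

This paper is about the {\bf classical Haldane--Shastry chain}
\begin{equation}\tag{HS}\label{eq:HS}
\dot{\SB}_j=\sum_{k\neq j}J_{jk}\,\SB_j\wedge\SB_k,\qquad J_{jk}=\frac{1}{\sin^2(\pi(j-k)/N)},
\end{equation}
where the unknowns are $N$ spins $\SB_1,\dots,\SB_N:\R\to\Ss^2\subset\R^3$ and $\wedge$ is the cross product. The spins sit at equally spaced points of a circle and interact through the inverse square of the chord distance.

We have two aims. The first is to decide whether \eqref{eq:HS} is integrable in the algebraic sense, which we do by finding all of its rational first integrals. The second is to show that the answer depends only on the ordering of the couplings, so that it extends to the other standard chains with bilinear isotropic interaction.

We begin with the evident structure. For the Poisson bracket $\{S_j^a,S_k^b\}=\delta_{jk}\varepsilon_{abc}S_j^c$, the flow is given by $\dot F=\{H,F\}$. It conserves the {\bf energy} and the {\bf total spin},
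\begin{equation}\label{eq:HM}
H=\sum_{j<k}J_{jk}\,\SB_j\cdot\SB_k,\qquad \MB=\sum_j\SB_j .
\end{equation}
The phase space has dimension $2N$, so Liouville integrability requires $N$ independent integrals in involution. For $N\leq4$ these are easy to find; see Appendix \ref{sec:small}.

There are good reasons to expect them for all $N$. The quantum spin-$\frac12$ chain of Haldane \cite{Ha} and Shastry \cite{Sha} has a family of commuting charges \cite{In,FoMi}. It arises from the spin Calogero--Sutherland model by freezing the particles \cite{Po}, and the classical spin Calogero--Moser system with moving particles is integrable \cite{GiHe}. Moreover, the continuum limit of \eqref{eq:HS} is the half-wave maps equation \cite{ZhSt,LeSo}, which has a Lax pair and infinitely many conservation laws \cite{GeLe}. Indeed, the lattice system is sometimes described as completely integrable; see, e.\,g., \cite[Section 1]{Ma}. To our knowledge, this has been neither proved nor disproved.

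As for obstructions, Magyari et al.\ \cite{MTWKM} searched for integrals of low degree in small classical spin clusters. The closest result that we know is due to Steinigeweg and Schmidt \cite{StSc}. For spins on a graph with equal couplings, they showed that a full commuting family of integrals of the special form $\sum E_{jk}\SB_j\cdot\SB_k$ exists exactly when the graph has no induced path on four vertices. In the quantum setting, the method of Shiraishi \cite{Shi} excludes local charges for chains with short-range interaction. The results below place no restriction on the degree or the range of an integral.

\section{Classification of First Integrals}

Let $\mathcal R$ be the ring of complex-valued polynomial functions on the phase space, and let $\mathcal F$ be its field of fractions. A {\bf polynomial} or {\bf rational first integral} is an element $F$ of $\mathcal R$ or $\mathcal F$, respectively, such that $\{H,F\}=0$.

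\begin{thm}[Non-Integrability for $N\geq5$]\label{thm:HS}
Let $N\geq5$. Then the polynomial first integrals of \eqref{eq:HS} are exactly the elements of $\C[H,\MB]$, and the rational first integrals are exactly the elements of $\C(H,\MB)$.

Consequently, \eqref{eq:HS} has $N$ independent rational first integrals in involution if and only if $N\leq4$.
\end{thm}

\begin{remarks*}
1) The theorem also controls {\bf algebraic} integrals, as Bruns' theorem \cite{Br} does in celestial mechanics. Let $F$ be a locally defined analytic first integral that is algebraic over $\mathcal F$. Differentiating its monic minimal polynomial along the flow gives a relation of lower degree. Hence the coefficients of that polynomial are first integrals, and $F$ is algebraic over $\C(H,\MB)$.

2) Suppose that $N\geq5$ and that \eqref{eq:HS} implies a {\bf Lax equation} for a finite matrix depending rationally on the spins, with or without a spectral parameter. Then the characteristic polynomial of this matrix depends on the spins only through $H$ and $\MB$.

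3) We make no claim about transcendental integrals that are merely smooth or real-analytic on $(\Ss^2)^N$.
\end{remarks*}

Theorem \ref{thm:HS} is a special case of a result on general chains. We allow arbitrary spin lengths $|\SB_j|=s_j>0$ and consider
\begin{equation}\label{eq:chain}
\dot{\SB}_j=\sum_{k\neq j}J_{jk}\,\SB_j\wedge\SB_k,\qquad J_{jk}=J(d(j,k))\in\R .
\end{equation}
Here $d(j,k)=\min\{|j-k|,N-|j-k|\}$ for a {\bf periodic chain}, and $d(j,k)=|j-k|$ for an {\bf open chain}. The quantities $H$ and $\MB$ are again given by \eqref{eq:HM}.

\begin{thm}[Classification for General Chains]\label{thm:general}
Consider a periodic chain with $N\geq5$ or an open chain with $N\geq4$. Assume that $J(1)\neq0$ and $J(1)>J(2)$, and that one of the following conditions holds.
\begin{itemize}
\item[(i)] $J(d)<J(2)$ for every distance $d\geq3$ that occurs in the chain.
\item[(ii)] $J(d)=J(2)$ for every distance $d\geq3$ that occurs in the chain.
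\end{itemize}
Then the polynomial first integrals of \eqref{eq:chain} form the ring $\C[H,\MB]$, and the rational first integrals form the field $\C(H,\MB)$.
\end{thm}

\begin{remarks*}
1) Case (i) covers all positive and strictly decreasing couplings. Examples are the power laws $J(d)=d^{-\alpha}$ with $\alpha>0$, and Inozemtsev's coupling $J(d)=\wp(d)$ for a rectangular lattice with real period $N$; see \cite{In}.

2) Case (ii) contains the {\bf nearest-neighbor Heisenberg chain}. By contrast, Ishimori's chain \cite{Is}, in which $\SB_j\cdot\SB_{j+1}$ is replaced by $\log(1+\SB_j\cdot\SB_{j+1})$, is integrable.
\end{remarks*}

There is also a consequence for quantum chains. It shows that the higher charges of the spin-$\frac12$ Haldane--Shastry chain cannot be obtained from the angular momentum commutation relations alone.

\begin{cor}[Spin-Independent Charges]\label{cor:quantum}
Under the assumptions of Theorem \ref{thm:general}, regard $H$ and $\MB$ as elements of the enveloping algebra $U(\sll)^{\otimes N}$. Then the centralizer of $H$ is generated by $H$, the components of $\MB$, and the Casimir elements $\SB_j\cdot\SB_j$.
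\end{cor}

\subsection{Comments on the Proofs}
The leading term of a first integral is conserved by the same equation for complex spins with $\SB_j\cdot\SB_j=0$. Unlike a unit spin, such a null spin can be set equal to zero. Thus every subset of the chain defines an invariant subsystem.

Three consecutive spins form a subsystem that is solved by exponentials. Along one family of its solutions, the linearized equation for any other spin reduces to
$$
\Big(z\frac{d}{dz}\Big)^2u+(\kappa z^2-\mu^2)u=0,
$$
where $\kappa$ and $\mu$ are explicit in terms of the couplings. For the spin that follows the triple, the Galois group is $\SL$, and the pair $(\kappa,\mu)$ distinguishes this spin from all the others. We deduce that a first integral is determined by its restriction to the set where this spin vanishes. After $N-3$ such steps only a triple is left, and its integrals can be listed by hand.

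The use of leading terms and variational equations goes back to Ziglin \cite{Zi}, and its Galois-theoretic form is due to Morales-Ruiz and Ramis \cite{MoRa}. Bounds on the number of additional integrals were derived in this spirit for homogeneous potentials in \cite{MPY}. Our way of separating one Bessel equation from the others follows Kolchin \cite{Ko}. We also note that the null spin system projects to an Euler top on $\mathfrak{so}(N)$ with diagonal metric. For such tops, the different property of algebraic complete integrability was characterized in \cite{AdMo,Hai}.

\subsection*{Definitions and Notations}
We write $\sll$ for the complex traceless $2\times2$ matrices, and $\la\psi,\phi\ra=\det(\psi,\phi)$ for $\psi,\phi\in\C^2$. Note that $\la B\psi,\phi\ra+\la\psi,B\phi\ra=0$ for $B\in\sll$. Transcendence degrees are taken over $\C$. A nonzero polynomial $P$ is a {\bf Darboux polynomial} of a polynomial vector field $X$ if $XP=\lambda P$ for some polynomial $\lambda$. In this case the zero set of $P$ is invariant under the flow of $X$.

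\section{Reduction to Null Spins}

\subsection{Preliminaries}
Let $A_j=\frac{\im}{2}\sum_aS_j^a\sigma_a\in\sll$, where $\sigma_a$ are the Pauli matrices. Then $\det A_j=s_j^2/4$, and \eqref{eq:chain} and \eqref{eq:HM} become
\begin{equation}\label{eq:matrix}
\dot A_j=\sum_{k\neq j}J_{jk}[A_k,A_j],\qquad H=-2\sum_{j<k}J_{jk}\tr(A_jA_k),\qquad M=\sum_jA_j .
\end{equation}
A real sphere is Zariski dense in its complexification. Hence $\mathcal R$ is the coordinate ring of the smooth irreducible variety $\{\det A_j=s_j^2/4\text{ for all }j\}\subset\sll^N$. In particular, $\mathcal R$ is an integrally closed domain.

\subsection{Lifting to Spinors}
For $\psi=(x,y)\in\C^2$ we define the nilpotent matrix
$$
A(\psi)=\psi\la\psi,\cdot\,\ra=\begin{pmatrix}-xy&x^2\\-y^2&xy\end{pmatrix},\qquad\text{so that}\quad A(\psi)\psi=0 .
$$
If $\dot\psi=B\psi$ with $B\in\sll$, then $\frac{d}{dt}A(\psi)=[B,A(\psi)]$. For a subset $\Lambda\subset\{1,\dots,N\}$, let $X_\Lambda$ be the vector field of the {\bf spinor system}
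\begin{equation}\label{eq:spinor}
\dot\psi_j=\sum_{k\in\Lambda\setminus\{j\}}J_{jk}A(\psi_k)\psi_j,\qquad j\in\Lambda .
\end{equation}
We denote its field of rational first integrals by $\mathcal K_\Lambda$. For the full chain we simply write $X$ and $\mathcal K$. In that case the matrices $A_j=A(\psi_j)$ solve the differential equation in \eqref{eq:matrix}.

Next we define leading terms. Write $A_j=\left(\begin{smallmatrix}\alpha_j&\beta_j\\ \gamma_j&-\alpha_j\end{smallmatrix}\right)$, and call a monomial in these entries {\em reduced} if every $\alpha_j$ has exponent at most one. By the relations $\alpha_j^2=-\beta_j\gamma_j-s_j^2/4$, the reduced monomials form a basis of $\mathcal R$. The substitution $A_j=A(\psi_j)$ maps them to a basis of the ring $\wh{\mathcal R}$ of polynomials that are even in each $\psi_j$.

For $0\neq f\in\mathcal R$, let $\deg f$ be the degree of its reduced representative. Let $0\neq\wh f\in\wh{\mathcal R}$ be the top homogeneous part of this representative, evaluated at $A_j=A(\psi_j)$. Reduction never raises the degree, and the constants $s_j^2$ only affect terms of lower degree. Hence, if $f$ is represented by any polynomial of degree at most $n$, then the part of degree $n$ evaluates to $\wh f$ when $\deg f=n$, and to zero when $\deg f<n$.

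It follows that $\deg(fg)=\deg f+\deg g$ and $\wh{fg}=\wh f\,\wh g$. Thus both notions extend to $\mathcal F\setminus\{0\}$. Moreover, if a finite sum of nonzero elements of $\mathcal F$ vanishes, then the leading terms of the summands of maximal degree add up to zero.

The following is a version of Ziglin's lemma \cite{Zi}.

\begin{lemma}\label{lem:ziglin}
Let $\mathcal I\subset\mathcal F$ be the field of rational first integrals of \eqref{eq:chain}. Then $\wh F\in\mathcal K$ for all $0\neq F\in\mathcal I$, and
$$
\trdeg\mathcal I\leq\trdeg\mathcal K .
$$
\end{lemma}

\begin{proof}
Write $F=P/Q$ with $P,Q\in\mathcal R$, so that $Q\dot P-P\dot Q=0$. The vector field in \eqref{eq:matrix} is homogeneous and quadratic. Taking the part of degree $\deg P+\deg Q+1$, we obtain $\wh Q\,X\wh P-\wh P\,X\wh Q=0$. Hence $\wh F\in\mathcal K$.

Let $r=2N-\trdeg\mathcal K$. The entries of the matrices $A(\psi_j)$ generate a field of transcendence degree $2N$. Therefore we can choose $r$ matrix entries $x_1,\dots,x_r\in\mathcal R$ such that $\wh x_1,\dots,\wh x_r$ are algebraically independent over $\mathcal K$. A nontrivial relation $\sum_\nu F_\nu x^\nu=0$ with $F_\nu\in\mathcal I$ would give a nontrivial relation $\sum'\wh F_\nu\,\wh x^{\,\nu}=0$ among the terms of maximal degree. Thus $x_1,\dots,x_r$ are algebraically independent over $\mathcal I$. Since $\trdeg\mathcal F=2N$, we get $\trdeg\mathcal I\leq2N-r$.
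\end{proof}

\subsection{The Three-Spin System}
From now on we write $A_j=A(\psi_j)$. Let $T=\{p,m,q\}$ be three sites with
\begin{equation}\label{eq:triple}
J_{pm}=J_{qm}=a,\qquad J_{pq}=b,\qquad g:=a-b\neq0 .
\end{equation}
In this subsection and in Section \ref{sec:linear}, we put $L=A_p+A_q$ and $M=L+A_m$. We introduce new variables by
$$
\psi_p=\frac{\xi+\eta}{\sqrt2},\qquad\psi_q=\frac{\xi-\eta}{\im\sqrt2},\qquad\Delta=\la\xi,\eta\ra .
$$
Then we have
\begin{equation}\label{eq:L}
\begin{gathered}
L=\xi\la\eta,\cdot\,\ra+\eta\la\xi,\cdot\,\ra,\qquad A_p-A_q=A(\xi)+A(\eta),\\
L\xi=-\Delta\xi,\qquad L\eta=\Delta\eta .
\end{gathered}
\end{equation}
Since $A_j\psi_j=0$, the system $X_T$ reads $\dot\psi_m=aM\psi_m$ and $\dot\psi_j=(aM-gL)\psi_j$ for $j=p,q$. Equivalently,
\begin{equation}\label{eq:three}
\dot\xi=aM\xi+g\Delta\xi,\qquad\dot\eta=aM\eta-g\Delta\eta,\qquad\dot\psi_m=aM\psi_m .
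\end{equation}
Both $M$ and $\Delta$ are conserved, and hence
\begin{equation}\label{eq:sol}
\xi(t)=e^{g\Delta t}e^{atM}\xi(0),\quad\eta(t)=e^{-g\Delta t}e^{atM}\eta(0),\quad\psi_m(t)=e^{atM}\psi_m(0).
\end{equation}

\begin{lemma}\label{lem:triple}
Assume \eqref{eq:triple} and $a\neq0$. Let $H_T$ be the restriction of $\wh H$ to the set where $\psi_j=0$ for all $j\notin T$. Then the following holds.
\begin{itemize}
\item[(i)] $\trdeg\mathcal K_T=4$, and $H_T$ and the three independent entries of $M$ are algebraically independent.
\item[(ii)] Every polynomial in $\mathcal K_T$ that is even in each spinor belongs to $\C[H_T,M]$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\tau=\tr(LA_m)=\la\psi_m,M\psi_m\ra$, and note that $\tr(A_pA_q)=\frac12\tr L^2=\Delta^2$. Denoting the eigenvalues of $M$ by $\pm\omega$, we find
\begin{equation}\label{eq:HT}
\omega^2=-\det M=\Delta^2+\tau,\qquad H_T=-2a\tau-2b\Delta^2=-2g\tau+2b\det M .
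\end{equation}
The map $(\xi,\eta)\mapsto L$ is onto $\sll$, because every binary quadratic form factorizes. Hence $(M,\psi_m)$ takes all values in $\sll\times\C^2$. So $\tau$ and the entries of $M$ are algebraically independent, and by \eqref{eq:HT} we may replace $\tau$ by $H_T$.

Let $F\in\mathcal K_T$. The function $\omega^2/\Delta^2$ is not constant and $a\neq0$. Therefore the points where $F$ is regular, $\omega\Delta\neq0$ and $a\omega/(g\Delta)\notin\Q$ form a dense set. At such a point, $e^{g\Delta t}$ and $e^{a\omega t}$ are algebraically independent functions of $t$. Thus $F$ stays constant when these two exponentials in \eqref{eq:sol} are varied independently. By density, $F$ is annihilated by both vector fields
$$
Y_1=(\xi,-\eta,0),\qquad Y_2=(M\xi,M\eta,M\psi_m).
$$
These are linearly independent at a generic point of $\C^6$. Hence $\trdeg\mathcal K_T\leq4$, which proves (i).

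Now let $F$ be a polynomial that is even in each spinor. Since $Y_1F=0$, it is a polynomial in $\psi_m$ and the four products $\xi_i\eta_j$, that is, in $\psi_m$, $L$ and $\Delta$. The sign change $\psi_q\mapsto-\psi_q$ fixes $L$ and reverses $\Delta$, and we have $\Delta^2=-\det L$. Consequently $F=f(M,\psi_m)$ for a polynomial $f$.

The equation $Y_2F=0$ says that $f(M,\cdot\,)$ is invariant under $e^{sM}$. If $\det M\neq0$, diagonalizing $M$ shows that
$$
f(M,\psi_m)=\sum_nc_n(M)\la\psi_m,M\psi_m\ra^n .
$$
Each summand is a homogeneous part of $f$ with respect to $\psi_m$, and hence a polynomial. Taking $\psi_m=(1,0)$ and $\psi_m=(0,1)$, we see that $c_nM_{21}^n$ and $c_nM_{12}^n$ are polynomials in $M$. Therefore $c_n$ is a polynomial. We conclude that $F\in\C[\tau,M]=\C[H_T,M]$.
\end{proof}

\section{Analysis of the Linearized Flow}\label{sec:linear}

Throughout this section, $T=\{p,m,q\}$ satisfies \eqref{eq:triple}. Along a solution of \eqref{eq:spinor} with $\psi_l=0$ for all $l\notin T$, the linearized equation for a site $l\notin T$ is
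\begin{equation}\label{eq:lin}
\dot\psi_l=B_l\psi_l,\qquad B_l=J_{lp}A_p+J_{lq}A_q+J_{lm}A_m .
\end{equation}

\subsection{Reduction to Bessel's Equation}
We call a solution of $X_T$ {\bf special} if $\Delta\neq0$ and $\psi_m(0)=z_0\eta(0)$ for some $z_0\neq0$. By \eqref{eq:sol}, such a solution satisfies
$$
\psi_m=z\eta,\qquad z=z_0e^{g\Delta t}.
$$
In particular $\tau=0$, so that $M$ has the distinct eigenvalues $\pm\Delta$. Hence all components of a special solution lie in the field $\C(z,w)$, where $w=e^{a\Delta t}$. We regard $t\in\C$ as a coordinate on the universal cover of $\{z\neq0\}$.

To a site $l\notin T$ we attach the numbers
\begin{equation}\label{eq:kappamu}
\kappa_l=\frac{(J_{lq}-J_{lp})(a-J_{lm})}{2g^2},\qquad\mu_l^2=\frac{(J_{lp}-b)(J_{lq}-b)}{g^2}.
\end{equation}
The choice of the square root $\mu_l$ will not matter.

\begin{lemma}\label{lem:bessel}
Along a special solution, write $\psi_l=u\xi+v\eta$. Then \eqref{eq:lin} becomes
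\begin{equation}\label{eq:system}
gz\frac{d}{dz}\begin{pmatrix}u\\v\end{pmatrix}=\begin{pmatrix}-h&\rho\\-\rho-cz^2&h\end{pmatrix}\begin{pmatrix}u\\v\end{pmatrix},
\end{equation}
where $h=\frac12(J_{lp}+J_{lq})-b$, $\rho=\frac12(J_{lp}-J_{lq})$ and $c=J_{lm}-a$. A fundamental matrix $\Phi_l$ of \eqref{eq:system} has the following properties.
\begin{itemize}
\item[(i)] Its monodromy around $z=0$ has the eigenvalues $e^{\pm2\pi\im\mu_l}$.
\item[(ii)] For every $\vartheta\in\R$, we have $\lim_{r\to\infty}r^{-1}\log\|\Phi_l(re^{\im\vartheta})\|=|\mathrm{Im}(\sqrt{\kappa_l}\,e^{\im\vartheta})|$.
\item[(iii)] If $\kappa_l\neq0$ and $\mu_l\notin\frac12+\Z$, then the differential Galois group of \eqref{eq:system} over $\C(z)$ is $\SL$.
\end{itemize}
\end{lemma}

\begin{proof}
From \eqref{eq:three} we get
$$
\dot\psi_l=\dot u\,\xi+\dot v\,\eta+aM\psi_l+g\Delta(u\xi-v\eta).
$$
By \eqref{eq:L} and $A_m=z^2A(\eta)$, we also have
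$$
B_l-aM=(h-g)L+\rho A(\xi)+(\rho+cz^2)A(\eta).
$$
Furthermore, $L\psi_l=-\Delta(u\xi-v\eta)$, $A(\xi)\psi_l=\Delta v\,\xi$ and $A(\eta)\psi_l=-\Delta u\,\eta$. Comparing coefficients and using $\frac{d}{dt}=g\Delta\,z\frac{d}{dz}$ yields \eqref{eq:system}.

Observe that $\mu_l^2=(h^2-\rho^2)/g^2$ and $\kappa_l=\rho c/g^2$. The system has a simple pole at $z=0$, and its residue has the eigenvalues $\pm\mu_l$. This gives (i).

If $\kappa_l=0$, then $\rho=0$ or $c=0$, so the system is triangular or of Euler type. Its solutions are finite combinations of powers of $z$ and $\log z$. Since $\det\Phi_l$ is constant, (ii) follows in this case.

If $\kappa_l\neq0$, then $\rho\neq0$ and we can eliminate $v=\rho^{-1}(gz\,\frac{du}{dz}+hu)$. The result is
$$
\Big(z\frac{d}{dz}\Big)^2u+(\kappa_lz^2-\mu_l^2)u=0 .
$$
This is Bessel's equation of order $\mu_l$ in the variable $x=\sqrt{\kappa_l}\,z$. Along each ray it has a basis of solutions asymptotic to $x^{-1/2}e^{\pm\im x}$, and these asymptotics may be differentiated. This proves (ii). Finally, (iii) is the classical fact that Bessel's equation of order $\mu\notin\frac12+\Z$ has Galois group $\SL$ over $\C(x)$; see \cite{Ko}.
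\end{proof}

\subsection{The Galois Group}
Let $\Lambda\supset T$ and $k\notin\Lambda$. We say that $k$ is {\bf separated from $\Lambda$ by $T$} if the following two conditions hold.
\begin{itemize}
\item[(S1)] $\kappa_k\neq0$ and $\mu_k\notin\frac12+\Z$.
\item[(S2)] For each $l\in\Lambda\setminus T$, either $\kappa_l\neq\kappa_k$, or neither of the numbers $\mu_l\pm\mu_k$ is rational.
\end{itemize}

Fix a special solution. Let $\mathcal E_0$ be the field of meromorphic functions of $t$ generated over $\C$ by $z$, $w$ and the entries of $\Phi_l$ for $l\in\Lambda\setminus T$. Let $\mathcal E$ be generated by $\mathcal E_0$ and the entries of $\Phi_k$. Since $gz\frac{dw}{dz}=aw$, the field $\mathcal E$ is a Picard--Vessiot extension of $\C(z)$.

We use three standard facts from \cite[Chapter 1]{PuSi}. The Galois group $G$ of $\mathcal E$ over $\C(z)$ is a linear algebraic group. It maps onto the Galois group of every Picard--Vessiot subextension. The elements of $\mathcal E$ fixed by its identity component $G^\circ$ are algebraic over $\C(z)$.

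The group acts on the generators by
$$
\sigma(w)=\chi(\sigma)w,\qquad\sigma(\Phi_l)=\Phi_l\,\pi_l(\sigma),
$$
with homomorphisms $\chi:G\to\C^*$ and $\pi_l:G\to\SL$. The values of $\pi_l$ have determinant one because $\det\Phi_l$ is constant.

\begin{lemma}\label{lem:galois}
If $k$ is separated from $\Lambda$ by $T$, then $G$ has a subgroup $G_k$ that fixes $\mathcal E_0$ pointwise and satisfies $\pi_k(G_k)=\SL$.
\end{lemma}

\begin{proof}
Take a Levi decomposition $\mathfrak g=\mathfrak r\rtimes(\mathfrak s_1\oplus\dots\oplus\mathfrak s_n)$ of the Lie algebra of $G$, with $\mathfrak r$ solvable and each $\mathfrak s_i$ simple. A surjective homomorphism $\mathfrak g\to\sll$ vanishes on $\mathfrak r$ and on all but one of the $\mathfrak s_i$, and it is an isomorphism on the remaining summand. By (S1) and Lemma \ref{lem:bessel} (iii), the map $d\pi_k$ is surjective. Let $\mathfrak s\cong\sll$ be the summand on which it is nonzero.

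We claim that $d\pi_l(\mathfrak s)=0$ for every $l\in\Lambda\setminus T$. Suppose not. Then $d\pi_l$ is surjective and has the same kernel as $d\pi_k$. All automorphisms of $\sll$ are inner, so there is $C\in\SL$ with $\pi_l=C\pi_kC^{-1}$ on $G^\circ$. It follows that the invertible matrix
$$
R=\Phi_l\,C\,\Phi_k^{-1}
$$
is fixed by $G^\circ$. Hence its entries are algebraic functions of $z$.

In particular, $R$ and $R^{-1}$ grow at most polynomially along rays. Lemma \ref{lem:bessel} (ii) then gives $|\mathrm{Im}(\sqrt{\kappa_l}\,e^{\im\vartheta})|=|\mathrm{Im}(\sqrt{\kappa_k}\,e^{\im\vartheta})|$ for all $\vartheta$, that is, $\kappa_l=\kappa_k$. Moreover, $R$ returns to itself after some number $\nu\geq1$ of turns around $z=0$. So the $\nu$-th powers of the two monodromy matrices are conjugate. By Lemma \ref{lem:bessel} (i), one of the numbers $\mu_l\pm\mu_k$ is rational. This contradicts (S2) and proves the claim.

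Finally, $d\chi(\mathfrak s)=0$ because $\mathfrak s=[\mathfrak s,\mathfrak s]$. Hence the group generated by $\exp\mathfrak s$ has the required properties.
\end{proof}

\subsection{Removing One Spin}
Let $X'$ be the vector field under which $\psi_\Lambda=(\psi_j)_{j\in\Lambda}$ evolves by $X_\Lambda$, while
$$
\dot\psi_k=\sum_{j\in\Lambda}J_{kj}A_j\psi_k .
$$
Thus $X'$ preserves the degree in $\psi_k$, whereas $X_{\Lambda\cup\{k\}}-X'$ raises it by two.

\begin{lemma}\label{lem:darboux}
If $k$ is separated from $\Lambda$ by $T$, then $X'$ has no Darboux polynomial that is homogeneous of positive degree in $\psi_k$.
\end{lemma}

\begin{proof}
Suppose that $P$ is such a polynomial, of degree $n\geq1$ in $\psi_k$, with $X'P=\lambda P$.

\subsubsection*{Step 1}
Let $X''$ be the vector field under which the spinors in $T$ evolve by $X_T$, while all the others, including $\psi_k$, evolve by \eqref{eq:lin}. We grade polynomials by their total degree in the variables $\psi_l$ with $l\in\Lambda\setminus T$. Then $X''$ preserves this degree and $X'-X''$ raises it. Hence the lowest homogeneous part $P_0$ of $P$ satisfies $X''P_0=\lambda_0P_0$, where $\lambda_0$ is the part of $\lambda$ of degree zero.

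By \eqref{eq:three}, the irreducible polynomial $y=\la\psi_m,\eta\ra$ satisfies $X''y=-g\Delta y$. Write $P_0=y^eP_1$ with $P_1$ not divisible by $y$. Then
$$
X''P_1=(\lambda_0+eg\Delta)P_1 ,
$$
and $P_1$ is still homogeneous of degree $n$ in $\psi_k$.

\subsubsection*{Step 2}
None of the polynomials $P_1$, $\Delta$ and $\la\xi,\psi_m\ra$ vanishes identically on the irreducible hypersurface $\{y=0\}$. So we can choose $\psi_\Lambda(0)$ with $y=0$, $\Delta\neq0$ and $\la\xi,\psi_m\ra\neq0$, such that the binary form $P_1(\psi_\Lambda(0),\cdot\,)$ is not zero. Let $\psi_\Lambda(t)$ evolve by $X''$. Its components in $T$ form a special solution, and all of its components lie in the associated field $\mathcal E_0$. Therefore
$$
f(u,v)=P_1\big(\psi_\Lambda(t),\,u\,\xi(t)+v\,\eta(t)\big)
$$
is a binary form of degree $n$ whose coefficients are entire functions in $\mathcal E_0$. It is not zero at $t=0$.

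Since $n\geq1$, there is a vector $0\neq\zeta\in\C^2$ such that $f(\Phi_k\zeta)$ vanishes at $t=0$. The zero set of $P_1$ is invariant under $X''$, and hence $f(\Phi_k\zeta)=0$ holds identically in $\mathcal E$. We apply to this identity an element $\sigma$ of the group $G_k$ from Lemma \ref{lem:galois}. As $\sigma$ fixes the coefficients of $f$, we obtain
$$
f\big(\Phi_k\,\pi_k(\sigma)\zeta\big)=0 .
$$
The vectors $\pi_k(\sigma)\zeta$ exhaust $\C^2\setminus\{0\}$. Thus $f$ is the zero form at $t=0$, which is a contradiction.
\end{proof}

\begin{prop}[Removal of a Spin]\label{prop:remove}
If $k$ is separated from $\Lambda$ by $T$, then
$$
F\mapsto\lim_{\varepsilon\to0}F(\psi_\Lambda,\varepsilon\psi_k)
$$
defines an injective homomorphism $\mathcal K_{\Lambda\cup\{k\}}\to\mathcal K_\Lambda$ of fields over $\C$. On polynomials it is the restriction to $\{\psi_k=0\}$.
\end{prop}

\begin{proof}
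Let $0\neq F=P/Q\in\mathcal K_{\Lambda\cup\{k\}}$, and let $P_*$ and $Q_*$ be the lowest homogeneous parts of $P$ and $Q$ with respect to $\psi_k$. The lowest part of the identity $Q\,X_{\Lambda\cup\{k\}}P=P\,X_{\Lambda\cup\{k\}}Q$ shows that $F_*=P_*/Q_*$ satisfies $X'F_*=0$.

Write $F_*=P_2/Q_2$ with coprime polynomials. They divide $P_*$ and $Q_*$, respectively, so they are homogeneous in $\psi_k$. From $Q_2\,X'P_2=P_2\,X'Q_2$ we see that both are Darboux polynomials of $X'$. By Lemma \ref{lem:darboux}, neither depends on $\psi_k$. Hence $P_*$ and $Q_*$ have the same degree in $\psi_k$, and $0\neq F_*\in\mathcal K_\Lambda$. So the limit exists at generic points and equals $F_*$. Since limits respect sums and products, the proof is complete.
\end{proof}

\section{Proving the Classification Results}

\subsection{First Integrals of the Spinor System}

\begin{prop}\label{prop:spinor}
Under the assumptions of Theorem \ref{thm:general}, we have $\trdeg\mathcal K=4$ and
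$$
\mathcal K\cap\wh{\mathcal R}=\C[\wh H,\wh\MB].
$$
Moreover, $\wh H$ and the three components of $\wh\MB$ are algebraically independent.
\end{prop}

\begin{proof}
Fix $3\leq n\leq N-1$ and put
$$
\Lambda=\{1,\dots,n\},\qquad(p,m,q)=(n-2,n-1,n),\qquad k=n+1 .
$$
Then \eqref{eq:triple} holds with $a=J(1)$, $b=J(2)$ and $g>0$. Every coupling between non-adjacent sites is at most $b$. We check from \eqref{eq:kappamu} that $k$ is separated from $\Lambda$ by $T$.

By our assumption on $N$, the sites $k$ and $p$ are not adjacent. Thus $J_{kq}=a$, $J_{km}=b$ and $J_{kp}\leq b$, which gives
$$
\kappa_k=\frac{a-J_{kp}}{2g}>0,\qquad\mu_k^2=\frac{J_{kp}-b}{g}\leq0 .
$$
This proves (S1). For (S2), we distinguish two kinds of sites $l\in\Lambda\setminus T$.
\begin{itemize}
\item Let $l=n-3$. Then $J_{lp}=a$, $J_{lm}=b$ and $J_{lq}\leq b$, so that $\kappa_l<0<\kappa_k$.
\item Let $l\leq n-4$. The neighbors of $p$ and $q$ are $n-3$, $m$ and $k$, so $l$ is adjacent to neither $p$ nor $q$. In case (ii) of Theorem \ref{thm:general} we get $J_{lp}=J_{lq}$, whence $\kappa_l=0\neq\kappa_k$. In case (i) we note that the existence of $l$ forces $N\geq6$. Hence $d(k,p)=3$ and $\mu_k^2<0$, whereas $\mu_l^2\geq0$. Thus the numbers $\mu_l\pm\mu_k$ are not real.
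\end{itemize}

We now apply Proposition \ref{prop:remove} for $n=N-1,\dots,3$. This gives an embedding of $\mathcal K$ into $\mathcal K_{\{1,2,3\}}$, which acts on polynomials by setting $\psi_4=\dots=\psi_N=0$. The claims about the transcendence degree and about algebraic independence follow from Lemma \ref{lem:triple} (i).

Let $F\in\mathcal K\cap\wh{\mathcal R}$. By Lemma \ref{lem:triple} (ii), there is a polynomial $W$ such that $F-W(\wh H,\wh\MB)$ is mapped to zero by the embedding. Hence $F=W(\wh H,\wh\MB)$. The reverse inclusion is clear.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Let $0\neq F\in\mathcal R$ be a first integral. By Lemma \ref{lem:ziglin} and Proposition \ref{prop:spinor}, we have $\wh F=W(\wh H,\wh\MB)$ for some polynomial $W$. We may take $W$ homogeneous of weight $\deg F$, where $H$ has weight two and $\MB$ has weight one. Then $F-W(H,\MB)$ is either zero or a first integral of smaller degree. By induction, $F\in\C[H,\MB]$.

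Now let $F$ be a rational first integral. The functions $H$ and $\MB$ are algebraically independent, because their leading terms are. On the other hand, $\trdeg\mathcal I\leq4$ by Lemma \ref{lem:ziglin} and Proposition \ref{prop:spinor}. Hence $F$ satisfies an equation
$$
c_rF^r+\dots+c_1F+c_0=0\quad\text{with $c_i\in\C[H,\MB]$, $r\geq1$ and $c_r\neq0$}.
$$
It follows that $c_rF$ is integral over $\mathcal R$. Since $\mathcal R$ is integrally closed, $c_rF$ is a polynomial first integral. By the first part, $c_rF\in\C[H,\MB]$, and so $F\in\C(H,\MB)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:HS}}
The function $J(d)=\sin^{-2}(\pi d/N)$ is positive and strictly decreasing for $1\leq d\leq N/2$. So case (i) of Theorem \ref{thm:general} applies for all $N\geq5$. In particular, there are at most $4<N$ independent rational first integrals. The cases $N\leq4$ are treated in Appendix \ref{sec:small}. \hfill$\Box$

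\subsection{Proof of Corollary \ref{cor:quantum}}
Let $\mathcal P$ be the polynomial ring in all $3N$ spin components. Put $C_j=\SB_j\cdot\SB_j$, and let $I$ be the ideal generated by $C_1,\dots,C_N$. We first show that every homogeneous $f\in\mathcal P$ with $\{H,f\}=0$ is a polynomial in $H$, $\MB$ and the $C_j$.

The reduced monomials form a basis of $\mathcal P$ over $\C[C_1,\dots,C_N]$. Therefore
$$
I^n/I^{n+1}=\bigoplus_{|\nu|=n}C^\nu\,\wh{\mathcal R},
$$
and $\{H,\cdot\,\}$ acts on each coefficient as $X$, because the $C_j$ are conserved. Suppose that $f\in I^n$ for some $n\geq0$. By Proposition \ref{prop:spinor}, the coefficients of its class belong to $\C[\wh H,\wh\MB]$. Subtracting a polynomial in $H$, $\MB$ and the $C_j$ that is homogeneous of the same degree as $f$, we obtain an integral in $I^{n+1}$. This process ends with zero once $2n$ exceeds the degree of $f$.

By the Poincar\'e--Birkhoff--Witt theorem, $\mathcal P$ is the associated graded algebra of $U(\sll)^{\otimes N}$, and commutators induce the Poisson bracket up to a constant factor. If $F$ commutes with $H$, its principal symbol is therefore a polynomial in $H$, $\MB$ and the $C_j$. Any ordering of this polynomial defines an element of the enveloping algebra that commutes with $H$ and has the same symbol as $F$. We subtract it and conclude by induction on the degree. \hfill$\Box$

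\appendix

\section{Chains with at Most Four Spins}\label{sec:small}

For $B\subset\{1,\dots,N\}$ put $Q_B=|\sum_{j\in B}\SB_j|^2$. The flow of $Q_B$ rotates the spins in $B$ rigidly about their sum and fixes the others. Hence $Q_B$ commutes with the third component $M^3$ of $\MB$, and it commutes with $Q_{B'}$ whenever $B$ and $B'$ are nested or disjoint. So each of the families
\begin{align*}
N=2:&\quad M^3,\ |\MB|^2,\\
N=3:&\quad M^3,\ |\MB|^2,\ Q_{\{1,2\}},\\
N=4:&\quad M^3,\ |\MB|^2,\ Q_{\{1,3\}},\ Q_{\{2,4\}}
\end{align*}
is in involution. Each family is independent, since its values are constrained only by triangle inequalities and by $|M^3|\leq|\MB|$.

For $N=2$ and $N=3$, all couplings in \eqref{eq:HS} are equal, and $H$ is an affine function of $|\MB|^2$. For $N=4$ we have
$$
H=\tfrac12J(1)\,|\MB|^2+\tfrac12\big(J(2)-J(1)\big)\big(Q_{\{1,3\}}+Q_{\{2,4\}}\big)-2J(2).
$$
Thus \eqref{eq:HS} is Liouville integrable with polynomial integrals in these cases.

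\end{document}
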